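# A short proof of the PBW theorem for the quantized hyperalgebras $\mathcal F_q[M_n]$, $\mathcal F_q[GL_n]$ and $\mathcal F_q[SL_n]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal F_q[M_n]$ be the set of quantum functions on $n\times n$ matrices that take values in $\mathbb Z[q,q^{-1}]$ on the De Concini–Kac–Procesi form of $U_q(\mathfrak{gl}_n)$. Gavarini and Rakić proved that it has a basis of monomials in quantum divided powers and quantum binomial coefficients, and found corresponding spanning sets for $GL_n$ and $SL_n$. We prove their theorem, for every ordering of the factors, from the Leibniz rule for the $L$-operators. We also derive a presentation and the Hopf structure in compact form.

*Keywords:* Hopf algebras, quantum groups, integral forms.

## Introduction

Let $\mathcal U_q(\mathfrak{gl}_n)$ be the unrestricted $\mathbb Z[q,q^{-1}]$-form of $U_q(\mathfrak{gl}_n)$, generated by toral elements and rescaled root vectors (see [DP]). The quantum functions that are integral on it make up an algebra $\mathcal F_q[M_n]$, and there are analogous algebras for $GL_n$ and $SL_n$. Forms of this kind were introduced by Gavarini ([Ga1]; see also [Ga2]) to quantize the hyperalgebra of the dual Lie bialgebra. Gavarini and Rakić described them for $n=2$ in [GR1] and for all $n$ in [GR2]. Their description rests on a theorem of Poincaré–Birkhoff–Witt type, [GR2], Theorem 4.3, which is the subject of this paper.

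The proof in [GR2], the only one we know for general $n$, passes through the dual quantum group $U_q(\mathfrak{gl}_n^*)$. It takes from [Ga1] an integral PBW basis of that algebra, together with the formula for its pairing with a PBW basis of $\mathcal U_q(\mathfrak{gl}_n)$. It computes the embedding of $F_q[M_n]$ in $U_q(\mathfrak{gl}_n^*)$, following [DL]. It then expands the images of the divided powers and binomial coefficients, using noncommutative binomial identities from [GR1]. A triangular elimination concludes the argument.

We keep the final elimination and replace everything before it by two observations about the action of the $L$-operators on $F_q[M_n]$.

The first is that an $L$-operator acts on a polynomial in one matrix entry as a $q$-difference operator. The algebra generated by the divided powers and binomial coefficients is therefore stable under $\mathcal U_q(\mathfrak{gl}_n)$, and its integrality can be tested on the counit alone.

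The second is that an $L$-operator moves the letters $t_{ij}$ of a word along their rows, through a fixed total distance. Comparing this with the distance of the letters from the diagonal shows that the pairing is triangular.

The proof needs no dual quantum group, no PBW or orthogonality theorem for a quantum enveloping algebra, and no separate treatment of $n=2$.

Several ingredients are known. The $L$-operators and their coproduct come from [Ji] and [FRT] (see also [No]), and they were used to describe the unrestricted form in [Ga3]. Their interpretation as $q$-polarization operators is familiar from [NUW]. Triangularity of monomials with respect to an order on matrices is a standard device, used for instance in [BLM]. The passage from $M_n$ to $GL_n$ is that of [GR2], and the passage to $SL_n$ uses the rescaling by the quantum determinant of Levasseur and Stafford [LS].

## § 1. $q$-numbers and $q$-differences

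**1.1 Divided powers and binomial coefficients.** Put $A=\mathbb Z[q,q^{-1}]$. We write $f\doteq g$ if $f=\pm q^zg$ for some $z\in\mathbb Z$. For $m\in\mathbb N=\{0,1,\dots\}$ and $c\in\mathbb Z$, define polynomials in $\mathbb Q(q)[x]$ by
$$\gamma_m(x)=\prod_{s=1}^m\frac{x}{q^s-q^{-s}},\qquad \binom{x;c}{m}=\prod_{s=1}^m\frac{q^{c+1-s}x-1}{q^s-1}.$$
For $1\le i,j\le n$, let $P_{ij}$ be the $A$-span of all the $\gamma_m$ if $i\ne j$, and the $A$-span of all the $\binom{x;c}{m}$ if $i=j$. (Up to a change of variable, the latter is the ring of quantum integer-valued polynomials of [HH].) Finally, set
$$(\partial p)(x)=\frac{p(qx)-p(q^{-1}x)}{x}.$$

**Lemma 1.2.** *The module $P_{ij}$ contains $x$ and is stable under $\partial$ and under $p(x)\mapsto p(q^{\pm1}x)$. Moreover, $p(\delta_{ij})\in A$ for all $p\in P_{ij}$.*

*Proof.* We have $x=(q-q^{-1})\gamma_1=1+(q-1)\binom{x;0}{1}$. Replacing $x$ by $q^{\pm1}x$ multiplies $\gamma_m$ by $q^{\pm m}$ and changes $c$ to $c\pm1$. For $m\ge1$ we have $\partial\gamma_m=\gamma_{m-1}$, and taking out the common factors gives
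$$\binom{x;c+1}{m}-\binom{x;c}{m}=q^{c+1-m}\,x\binom{x;c}{m-1}.$$
Adding the instances $c$ and $c-1$ of this identity shows that $\partial\binom{x;c}{m}\in P_{ii}$. Lastly, $\gamma_m(0)=\delta_{m0}$, and $\binom{1;c}{m}$ is a Gaussian binomial coefficient, which lies in $A$. $\square$

## § 2. Quantum groups

**2.1 Quantum enveloping algebras.** We use the conventions of [GR2]. The Drinfeld–Jimbo algebra $U_q(\mathfrak{gl}_n)$ over $\mathbb Q(q)$ is generated by $E_i,F_i$ ($1\le i<n$) and commuting group-like elements $G_k^{\pm1}$ ($1\le k\le n$). With $K_i=G_iG_{i+1}^{-1}$, its relations are
$$G_kE_iG_k^{-1}=q^{\delta_{ki}-\delta_{k,i+1}}E_i,\qquad G_kF_iG_k^{-1}=q^{\delta_{k,i+1}-\delta_{ki}}F_i,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}},$$
and the quantum Serre relations. The coproduct satisfies
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i.$$
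The root vectors are defined by $E_{i,i+1}=E_i$, $F_{i+1,i}=F_i$ and, for $i<j$,
$$E_{i,j+1}=E_{ij}E_j-q^{-1}E_jE_{ij},\qquad F_{j+1,i}=F_jF_{ji}-qF_{ji}F_j.$$

Write $\overline X=(q-q^{-1})X$. The form $\mathcal U=\mathcal U_q(\mathfrak{gl}_n)$ is the $A$-subalgebra generated by the $\overline E_{ij}$, $\overline F_{ji}$ and $G_k^{\pm1}$. Using the $K_i^{\pm1}$ in place of the $G_k^{\pm1}$ gives $U_q(\mathfrak{sl}_n)$ and $\mathcal U_q(\mathfrak{sl}_n)$.

**2.2 Quantum function algebras.** The $\mathbb Q(q)$-algebra $F_q[M_n]$ has generators $t_{ij}$ and relations
$$t_{ij}t_{il}=q\,t_{il}t_{ij},\quad t_{ij}t_{kj}=q\,t_{kj}t_{ij},\quad t_{il}t_{kj}=t_{kj}t_{il},\quad [t_{ij},t_{kl}]=(q-q^{-1})\,t_{il}t_{kj}$$
for $i<k$ and $j<l$. It is a bialgebra, with $\Delta t_{ij}=\sum_kt_{ik}\otimes t_{kj}$ and $\epsilon(t_{ij})=\delta_{ij}$. The quantum determinant $D_q$ is central and group-like. Inverting it gives $F_q[GL_n]\supset F_q[M_n]$, and setting it equal to $1$ gives a quotient map $\pi:F_q[GL_n]\to F_q[SL_n]$.

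Let $e_{ij}$ be the matrix units, and let $\rho$ be the vector representation:
$$\rho(E_i)=e_{i,i+1},\qquad \rho(F_i)=e_{i+1,i},\qquad \rho(G_k)=1+(q-1)e_{kk}.$$
The standard Hopf pairing between $F_q[GL_n]$ and $U_q(\mathfrak{gl}_n)$ is determined by $\langle t_{ij},u\rangle=\rho(u)_{ij}$ (see [No], § 1.3). Under it, $D_q^{\pm1}$ is the character $G_k\mapsto q^{\pm1}$, $E_i,F_i\mapsto0$. For $u\in U_q(\mathfrak{sl}_n)$ one sets $\langle\pi(f),u\rangle=\langle f,u\rangle$. The objects to be described are
$$\mathcal F_q[X]=\{f\in F_q[X]\mid\langle f,\mathcal U\rangle\subseteq A\}\qquad(X=M_n,\ GL_n),$$
$$\mathcal F_q[SL_n]=\{f\in F_q[SL_n]\mid\langle f,\mathcal U_q(\mathfrak{sl}_n)\rangle\subseteq A\}.$$

As for any Hopf pairing, $u\cdot f=\sum f_{(1)}\langle f_{(2)},u\rangle$ is a left action, and
$$u\cdot(fg)=\sum(u_{(1)}\cdot f)(u_{(2)}\cdot g),\qquad \langle f,vu\rangle=\langle u\cdot f,v\rangle,\qquad \langle f,u\rangle=\epsilon(u\cdot f).\tag{2.1}$$

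**2.3 The $L$-operators.** Put
$$L^\pm_{aa}=G_a^{\pm1},\qquad L^+_{ab}=G_b\overline E_{ab}\quad(a<b),\qquad L^-_{ab}=-\overline F_{ab}G_a^{-1}\quad(a>b).$$
These elements generate $\mathcal U$. When $a\ne b$ the indices determine the sign, and we may omit it. The next lemma is classical; we verify it in our normalization.

**Lemma 2.4.** *With $c$ running from $a$ to $b$ inclusive,*
$$\Delta L^\pm_{ab}=\sum_cL^\pm_{ac}\otimes L^\pm_{cb}.\tag{2.2}$$
*Moreover,*
$$L^\pm_{aa}\cdot t_{ij}=q^{\pm\delta_{aj}}t_{ij},\qquad L^\pm_{ab}\cdot t_{ij}=\pm\delta_{bj}(q-q^{-1})\,t_{ia}\quad(a\ne b).\tag{2.3}$$

*Proof.* By induction $\rho(E_{ab})=e_{ab}$ and $\rho(F_{ab})=e_{ab}$, which gives (2.3).

For $L=L^+$, formula (2.2) is immediate if $b\le a+1$. Suppose it holds for some $b>a$. The definition of the root vectors gives $[L_{cb},E_b]=K_bL_{c,b+1}$ for $c<b$. Take the commutator of (2.2) with $\Delta E_b$. The left side becomes $(K_b\otimes K_b)\Delta L_{a,b+1}$. For $c<b$, the element $L_{ac}$ commutes with $E_b$ and $K_b$, so the $c$-th term becomes $K_bL_{ac}\otimes K_bL_{c,b+1}$. Since $L_{ab}K_b=qK_bL_{ab}$, the last term becomes
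$$(K_b\otimes K_b)(L_{ab}\otimes L_{b,b+1}+L_{a,b+1}\otimes G_{b+1}).$$
Cancelling $K_b\otimes K_b$ gives (2.2) for $b+1$.

For $L^-$, apply the ring anti-automorphism $E_i\leftrightarrow F_i$, $G_k\mapsto G_k^{-1}$, $q\mapsto q^{-1}$. It reverses the coproduct and sends $L^+_{ab}$ to $L^-_{ba}$. $\square$

In particular $\Delta\mathcal U\subseteq\mathcal U\otimes\mathcal U$, so $\mathcal F_q[M_n]$ and $\mathcal F_q[GL_n]$ are $A$-algebras.

## § 3. The action of the $L$-operators on quantum matrices

**Lemma 3.1.** *For every $p\in\mathbb Q(q)[x]$,*
$$L^\pm_{aa}\cdot p(t_{ij})=p(q^{\pm\delta_{aj}}t_{ij}),\qquad L^\pm_{ab}\cdot p(t_{ij})=\pm\delta_{bj}\,t_{ia}\,(\partial p)(t_{ij})\quad(a\ne b).$$

*Proof.* The first formula holds because $G_a$ is group-like. For the second, put $t=t_{ij}$, take $p=x^m$, and induct on $m$, the case $m=0$ being clear. We have
$$L^\pm_{ab}\cdot t^{m+1}=\sum_c(L^\pm_{ac}\cdot t^m)(L^\pm_{cb}\cdot t).$$
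If $j\ne b$, every term vanishes. If $j=b$, only $c=a$ and $c=b$ contribute. As $t^mt_{ia}=q^{\mp m}t_{ia}t^m$, their sum is
$$\pm\big(q^{\mp m}(q-q^{-1})+q^{\pm1}(q^m-q^{-m})\big)\,t_{ia}t^m=\pm(q^{m+1}-q^{-m-1})\,t_{ia}t^m.\qquad\square$$

**Proposition 3.2.** *The $A$-algebra $\mathcal G$ generated by all the $p(t_{ij})$, $p\in P_{ij}$, is contained in $\mathcal F_q[M_n]$.*

*Proof.* By Lemmas 1.2 and 3.1, each $L$-operator sends the generators of $\mathcal G$ into $\mathcal G$. By (2.1) and (2.2), the same holds for products of generators. Thus $\mathcal U\cdot\mathcal G\subseteq\mathcal G$, and
$$\langle\mathcal G,\mathcal U\rangle=\epsilon(\mathcal U\cdot\mathcal G)\subseteq\epsilon(\mathcal G)\subseteq A$$
by the last assertion of Lemma 1.2. $\square$

**3.3 Words and heights.** The *exponent* of a word $w$ in the letters $t_{ij}$ is the matrix $\tau\in M_n(\mathbb N)$ that counts the occurrences of each letter. Its *height* is $h(w)=h(\tau)=\sum|i-j|\,\tau_{ij}$. For $a\neq b$, formula (2.2) gives
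$$L^\pm_{ab}\cdot(t_{i_1j_1}\cdots t_{i_rj_r})=\sum\,(L^\pm_{c_0c_1}\cdot t_{i_1j_1})\cdots(L^\pm_{c_{r-1}c_r}\cdot t_{i_rj_r}),\tag{3.1}$$
summed over the weakly monotone sequences $a=c_0,c_1,\dots,c_r=b$.

By (2.3), each nonzero summand is a multiple of a word. To obtain that word, move the $s$-th letter along its row, from column $j_s=c_s$ to column $c_{s-1}$, whenever $c_s\ne c_{s-1}$. The moves have total length $|a-b|$, so *the height drops by at most $|a-b|$*.

If the height drops by exactly $|a-b|$, each move lowers it by the full length of that move. The leftmost move has the form $t_{ic}\mapsto t_{ia}$, so in this case
$$i\le a<c\le b\qquad\text{or}\qquad i\ge a>c\ge b.\tag{3.2}$$

We therefore list the $n^2$ positions as follows: first those above the diagonal, in increasing lexicographic order; then those below it, in decreasing lexicographic order; and last the diagonal ones. *Under (3.2), the position $(i,c)$ equals $(a,b)$ or precedes it in this list.*

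Define a total order on $M_n(\mathbb N)$ by declaring $\tau\prec\sigma$ if $h(\tau)>h(\sigma)$, or if the heights are equal and $\tau_{ij}<\sigma_{ij}$ at the first listed position where the matrices differ.

Let $L_\sigma$ be the product of the $L_{ab}^{\sigma_{ab}}$ ($a\ne b$), with earlier positions further to the right. Write $r_k(\sigma)=\sum_j\sigma_{kj}$ for the row sums, and set
$$H_\sigma=\prod_{k=1}^n\prod_{s=1}^{\sigma_{kk}}\big(G_k-q^{r_k(\sigma)-s}\big),\qquad u_\sigma=H_\sigma L_\sigma\in\mathcal U.$$

Finally, for each $\tau\in M_n(\mathbb N)$, let $\mathcal M_\tau$ be the product of the $n^2$ factors
$$\gamma_{\tau_{ij}}(t_{ij})\quad(i\ne j),\qquad \binom{t_{kk};0}{\tau_{kk}}\quad(1\le k\le n),\tag{3.3}$$
taken in an arbitrary order, which may depend on $\tau$. In [GR2] the element $\gamma_m(t_{ij})$ is written $\mathbf t_{i,j}^{(m)}$.

**Proposition 3.4.** *We have $\langle\mathcal M_\tau,u_\sigma\rangle=0$ if $\tau\prec\sigma$, and $\langle\mathcal M_\sigma,u_\sigma\rangle\doteq1$.*

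*Proof.* Call a word *grouped* if, for each $i\ne j$, its letters $t_{ij}$ are consecutive. Let $w$ be a grouped word of exponent $\tau\preceq\sigma$, and let $H$ be a polynomial in $G_1,\dots,G_n$. We claim that $\langle w,HL_\sigma\rangle=0$ unless $\tau$ and $\sigma$ agree off the diagonal, and that if they do agree, then
$$\langle w,HL_\sigma\rangle\doteq H\big(q^{r_1(\tau)},\dots,q^{r_n(\tau)}\big)\prod_{i\ne j}\prod_{s=1}^{\sigma_{ij}}(q^s-q^{-s}).\tag{3.4}$$

The element $H$ rescales each word, and $\epsilon$ kills words of positive height. So the bound in § 3.3 gives, for every word $v$ and every $\nu\in M_n(\mathbb N)$,
$$\langle v,HL_\nu\rangle=0\qquad\text{if }h(v)>h(\nu).\tag{3.5}$$
We may thus assume $h(\tau)=h(\sigma)$, and we induct on this height. If it is zero, then $L_\sigma=1$ and $w$ has only diagonal letters, so (3.4) is clear.

Otherwise, let $(a,b)$ be the first position with $\sigma_{ab}>0$, and put $\sigma'=\sigma-e_{ab}+e_{aa}$. Then $a\ne b$ and
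$$\langle w,HL_\sigma\rangle=\langle L_{ab}\cdot w,HL_{\sigma'}\rangle.$$
By (3.5), a summand of (3.1) can contribute only if it lowers the height by $|a-b|$. Since $\tau\preceq\sigma$, no letter of $w$ has a position preceding $(a,b)$. By (3.2), the leftmost move of a contributing summand is therefore $t_{ab}\mapsto t_{aa}$. This move uses the whole length $|a-b|$, so it is the only one.

If $m=\tau_{ab}$ is zero, there is no such summand and the pairing vanishes, as claimed. If $m>0$, write $w=v\,t_{ab}^m\,v'$. By Lemma 3.1, the summands in question add up to
$$(L^\pm_{aa}\cdot v)(L^\pm_{ab}\cdot t_{ab}^m)(L^\pm_{bb}\cdot v')\doteq(q^m-q^{-m})\;v\,t_{aa}t_{ab}^{m-1}\,v'.$$
The word on the right is grouped. Its exponent $\tau-e_{ab}+e_{aa}$ is $\preceq\sigma'$ and has the same row sums as $\tau$. The claim follows by induction.

Now take $H=H_\sigma$. If $\tau\prec\sigma$ and the two agree off the diagonal, then $\tau_{kk}<\sigma_{kk}$ for some $k$. The factor of $H_\sigma$ with $s=\sigma_{kk}-\tau_{kk}$ then makes (3.4) vanish. Hence $\langle w,u_\sigma\rangle=0$ whenever $\tau\prec\sigma$, while for $\tau=\sigma$ we get
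$$\langle w,u_\sigma\rangle\doteq d_\sigma:=\prod_k\prod_{s=1}^{\sigma_{kk}}(q^s-1)\cdot\prod_{i\ne j}\prod_{s=1}^{\sigma_{ij}}(q^s-q^{-s}).$$

To finish, expand the binomial coefficients in $\mathcal M_\tau$. The leading term is $d_\tau^{-1}$ times a grouped word of exponent $\tau$. The other terms are multiples of grouped words whose exponents are obtained by lowering diagonal entries of $\tau$, and these exponents are $\prec\tau$. Both assertions follow. $\square$

## § 4. The structure of $\mathcal F_q[M_n]$, $\mathcal F_q[GL_n]$ and $\mathcal F_q[SL_n]$

**4.1 Summary.** Theorem 4.2 below is [GR2], Theorem 4.3, including its assertions about permuted factors. It follows directly from Propositions 3.2 and 3.4. The rest of the section applies it to the presentation and the Hopf structure.

**Theorem 4.2.** *Order the factors (3.3) of each $\mathcal M_\tau$ in any way.*

*(a) The $\mathcal M_\tau$, for $\tau\in M_n(\mathbb N)$, form a $\mathbb Z[q,q^{-1}]$-basis of $\mathcal F_q[M_n]$.*

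*(b) $\mathcal F_q[GL_n]$ is the $\mathbb Z[q,q^{-1}]$-span of the $\mathcal M_\tau D_q^{-\delta}$, for $\tau\in M_n(\mathbb N)$ and $\delta\in\mathbb N$. Each of its elements has an expansion involving a single value of $\delta$.*

*(c) $\mathcal F_q[SL_n]$ is the $\mathbb Z[q,q^{-1}]$-span of the $\pi(\mathcal M_\tau)$.*

*Proof.* (a) The $\mathcal M_\tau$ lie in $\mathcal F_q[M_n]$ by Proposition 3.2. Let $f=\sum c_\tau\mathcal M_\tau$ be a nontrivial finite combination over $\mathbb Q(q)$, and let $\sigma$ be the $\prec$-greatest index with $c_\sigma\ne0$. Proposition 3.4 gives
$$\langle f,u_\sigma\rangle\doteq c_\sigma.\tag{4.1}$$
So the $\mathcal M_\tau$ are linearly independent.

They also span $F_q[M_n]$ over $\mathbb Q(q)$, by a dimension count. Let $V_N$ be the span of the words of length at most $N$. The defining relations rewrite any word whose letters are not in lexicographic order as a combination of lexicographically smaller words of the same length. Hence $\dim V_N$ is at most the number of $\tau$ with $\sum\tau_{ij}\le N$. The corresponding $\mathcal M_\tau$ lie in $V_N$, so they form a basis of it.

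Now let $0\ne f\in\mathcal F_q[M_n]$, and expand it as above. By (4.1), $c_\sigma\in A$. Then $f-c_\sigma\mathcal M_\sigma$ lies in $\mathcal F_q[M_n]$ and has fewer terms. By induction, all the $c_\tau$ lie in $A$.

(b) The algebra $\mathcal F_q[GL_n]$ contains $\mathcal F_q[M_n]$, and it contains $D_q^{\pm1}$ by § 2.2. Conversely, if $f\in\mathcal F_q[GL_n]$, then for large $\delta$ we have
$$fD_q^\delta\in F_q[M_n]\cap\mathcal F_q[GL_n]=\mathcal F_q[M_n].$$
Apply (a).

(c) Since $\mathcal U_q(\mathfrak{sl}_n)\subseteq\mathcal U$, each $\pi(\mathcal M_\tau)$ lies in $\mathcal F_q[SL_n]$. Conversely, let $f\in\mathcal F_q[SL_n]$, and write $f=\sum c_w\pi(w)$ with words $w$ and $c_w\in\mathbb Q(q)$. Let $m(w)$ be the number of letters of $w$ from the first column, and put
$$\tilde f=\sum c_w\,w\,D_q^{-m(w)}.$$
Then $\pi(\tilde f)=f$ and $G_1\cdot\tilde f=\tilde f$. For $u\in\mathcal U_q(\mathfrak{sl}_n)$ and $z\in\mathbb Z$, it follows that
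$$\langle\tilde f,uG_1^z\rangle=\langle\tilde f,u\rangle=\langle f,u\rangle\in A.$$
The elements $uG_1^z$ span $\mathcal U$ over $A$. Indeed, $G_k=(K_1\cdots K_{k-1})^{-1}G_1$, and conjugation by $G_1$ multiplies each root vector by a power of $q$. Hence $\tilde f\in\mathcal F_q[GL_n]$. Expand $\tilde f$ by (b) and apply $\pi$. $\square$

**4.3 Remark.** The argument for (c) in [GR2] appeals to a splitting of $U_q(\mathfrak{gl}_n)$ along the central element $G_1\cdots G_n$. That element and the $K_i$ generate only a subgroup of index $n$ in the group generated by the $G_k$. Using $G_1$ avoids this difficulty.

**4.4 Relations in one variable and a $q$-Taylor formula.** With the usual symmetric and Gaussian $q$-binomial coefficients, the definitions give
$$\gamma_0=1,\qquad\gamma_r\gamma_s=\begin{bmatrix}r+s\\ r\end{bmatrix}_q\gamma_{r+s},\qquad\binom{x;c}{0}=1,$$
$$\binom{x;c+1}{m}=q^m\binom{x;c}{m}+\binom{x;c}{m-1},\qquad\binom{x;c}{r}\binom{x;c-r}{s}=\binom{r+s}{r}_q\binom{x;c}{r+s}.$$
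The fourth relation shows that the span of the $\binom{x;c}{m}$, $m\in\mathbb N$, does not depend on $c$. The fifth then shows that this span is closed under products. Thus $P_{ij}$ is an $A$-algebra with basis $\{\gamma_m\}$ or $\{\binom{x;0}{m}\}$, and the relations above present it.

Put
$$\tilde\gamma_m=q^{\binom{m+1}{2}}\gamma_m=\frac{x^m}{\prod_{s=1}^m(1-q^{-2s})},\qquad(\nabla p)(x)=q^{-1}(\partial p)(q^{-1}x).$$
Then $\nabla x^m=(1-q^{-2m})x^{m-1}$, and $\nabla$ preserves $P_{ij}$. If $y_ky_l=q^2y_ly_k$ for $k<l$, then for each fixed $i$,
$$p(y_1+\dots+y_N)=\sum_m\ \prod_{k<i}\tilde\gamma_{m_k}(y_k)\cdot(\nabla^{|m|}p)(y_i)\cdot\prod_{k>i}\tilde\gamma_{m_k}(y_k).\tag{4.2}$$
Here $m=(m_k)_{k\ne i}\in\mathbb N^{N-1}$, $|m|=\sum m_k$, and the products are taken with $k$ increasing. For $p$ a power of $x$, this is the $q$-multinomial theorem in base $q^{-2}$, and the general case follows by linearity.

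**Corollary 4.5.** *(a) The $A$-algebra $\mathcal F_q[M_n]$ is generated by the copies $\{p(t_{ij})\}$ of the algebras $P_{ij}$, subject only to the following relations. In them $(i,j)$ is lexicographically smaller than $(k,l)$, $r\in P_{ij}$ and $p\in P_{kl}$.*

*If $i=k$ or $j=l$:*
$$\gamma_m(t_{kl})\,r(t_{ij})=r(q^{-m}t_{ij})\,\gamma_m(t_{kl})\quad(k\ne l),$$
$$p(t_{kl})\,\gamma_m(t_{ij})=\gamma_m(t_{ij})\,p(q^{-m}t_{kl})\quad(i\ne j).$$

*If $i<k$ and $j>l$, then $p(t_{kl})$ and $r(t_{ij})$ commute.*

*If $i<k$ and $j<l$:*
$$p(t_{kl})\,r(t_{ij})=\sum_{s\ge0}(-q)^s\,(\nabla^sr)(t_{ij})\;\tilde\gamma_s(t_{il}t_{kj})\;(\nabla^sp)(t_{kl}).\tag{4.3}$$
*Here $\tilde\gamma_s(t_{il}t_{kj})$ stands for $\tilde\gamma_s(t_{il})\,t_{kj}^s$ if $i\ne l$. If $i=l$, then $k\ne j$, and it stands for $t_{il}^s\,\tilde\gamma_s(t_{kj})$.*

*The algebra $\mathcal F_q[GL_n]$ is obtained by adjoining a central inverse of $D_q$, and $\mathcal F_q[SL_n]=\pi(\mathcal F_q[M_n])$.*

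*(b) $\mathcal F_q[M_n]$ is an $A$-form of the bialgebra $F_q[M_n]$. The coproduct of $p(t_{ij})$ is given by (4.2) with $y_k=t_{ik}\otimes t_{kj}$. Likewise, $\mathcal F_q[GL_n]$ and $\mathcal F_q[SL_n]$ are $A$-forms of the Hopf algebras $F_q[GL_n]$ and $F_q[SL_n]$.*

*Proof.* (a) All the relations except (4.3) are immediate from § 2.2. Put $\theta=t_{il}t_{kj}$. Induction on the degree of $r$ gives
$$t_{kl}\,r(t_{ij})=r(t_{ij})\,t_{kl}-q\,(\nabla r)(t_{ij})\,\theta,$$
and we have $t_{kl}\theta=q^{-2}\theta t_{kl}$. Consider the linear map from $\mathbb Q(q)[x,y,z]$ that sends $x^hy^sz^m$ to $t_{ij}^h\theta^st_{kl}^m$. Under it, left multiplication by $t_{kl}$ lifts to $Y+X$, where
$$Y(x^hy^sz^m)=-q\,(\nabla x^h)\,y^{s+1}z^m,\qquad X(x^hy^sz^m)=q^{-2s}x^hy^sz^{m+1}.$$
Since $YX=q^2XY$, formula (4.2) gives $p(Y+X)=\sum_s\tilde\gamma_s(Y)(\nabla^sp)(X)$. Applying this operator to $r(x)$ yields (4.3).

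The abstract algebra with the stated presentation is spanned by products of nonconstant basis elements of the $P_{ij}$. Attach a word to such a product by replacing each factor of degree $m$ from $P_{ij}$ with $t_{ij}^m$. Compare products by the length of this word, then by its lexicographic order, and then by the number of factors.

If two adjacent factors have the same position, multiply them in $P_{ij}$. If their positions are out of lexicographic order, apply a commutation relation. After expansion in the bases, either step gives only smaller products. For (4.3), this holds because a term that does not lose degree begins with $t_{ij}$ or $t_{il}$.

So the lexicographically ordered monomials span the abstract algebra. They map to a basis of $\mathcal F_q[M_n]$ by Theorem 4.2(a), which proves the presentation. The statements on $GL_n$ and $SL_n$ follow from Theorem 4.2(b),(c).

(b) The elements $y_k=t_{ik}\otimes t_{kj}$ satisfy $y_ky_l=q^2y_ly_k$ for $k<l$, so (4.2) applies. We check that each of its factors lies in $\mathcal F_q[M_n]\otimes_A\mathcal F_q[M_n]$. For $k\ne i$, we have $\gamma_m(y_k)=\gamma_m(t_{ik})\otimes t_{kj}^m$. If $i\ne j$, the middle factor is an $A$-combination of the elements $\gamma_m(y_i)=t_{ii}^m\otimes\gamma_m(t_{ij})$. If $i=j$, use the $q$-Vandermonde identity
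$$\binom{t_{ii}\otimes t_{ii};0}{m}=\sum_{r+s=m}q^{-rs}\,t_{ii}^s\binom{t_{ii};0}{r}\otimes\binom{t_{ii};0}{s}.$$
The counit is $A$-valued because $1\in\mathcal U$. This settles $M_n$. It also gives the bialgebra structure for $GL_n$, since $D_q^{-1}$ is group-like.

By (2.2), the matrix $(S(L^\pm_{ab}))$ is inverse to the triangular matrix $(L^\pm_{ab})$, whose diagonal entries are units of $\mathcal U$. Hence $S(\mathcal U)\subseteq\mathcal U$. The identity $\langle Sf,u\rangle=\langle f,Su\rangle$ then shows that $S$ preserves $\mathcal F_q[GL_n]$. Applying $\pi$ gives the result for $SL_n$. $\square$

**4.6 Remark.** Corollary 4.5 is a version of [GR2], Theorem 4.6, on the same generators. The single rule (4.3) takes the place of the six families [D.1]–[D.4±] there. We do not revisit the specializations at roots of unity or the quantum Frobenius morphisms, for which see [GR2], §§ 4.8–4.10.

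## List of symbols

- $A$, $\doteq$, $\gamma_m$, $\binom{x;c}{m}$, $P_{ij}$, $\partial$: § 1.1
- $\mathcal U$, $\mathcal U_q(\mathfrak{sl}_n)$: § 2.1
- $\mathcal F_q[X]$, $D_q$, $\pi$, $u\cdot f$: § 2.2
- $L^\pm_{ab}$: § 2.3
- $h$, $\prec$, $u_\sigma$, $\mathcal M_\tau$: § 3.3
- $\tilde\gamma_m$, $\nabla$: § 4.4
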